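# On the asymptotic expansion of quantum invariants related to surgeries of the Whitehead link and the Borromean rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain complete asymptotic expansions of the relative Reshetikhin–Turaev and the Turaev–Viro invariants of every cusped hyperbolic Dehn filling of the Borromean rings. This covers every hyperbolic filling of one cusp of the Whitehead link, and every hyperbolic twist knot or double twist knot. We also prove the Chen–Yang volume conjecture for all but finitely many closed hyperbolic fillings of the Borromean rings.

## 1. Introduction

Let $r=2N+1$ and $h=N+\frac12$. All invariants are evaluated at $t=e^{2\pi i/h}$. The following statement combines conjectures of Chen–Yang [CY] and Wong–Yang [WY2].

**Conjecture 1.1.** Let $L$ be a framed link, possibly empty, in a closed oriented 3-manifold $\hat M$, and color its components by $N$. If $M=\hat M\setminus L$ is hyperbolic, then
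$$\lim\frac{4\pi}{r}\log RT_r(\hat M,L;N)\equiv \mathrm{Vol}(M)+i\,\mathrm{CS}(M)\pmod{\pi^2i},\qquad \lim\frac{2\pi}{r}\log TV_r(M)=\mathrm{Vol}(M).$$

Let $W(p,q)$ be the result of $p/q$-surgery on one component of the Whitehead link. Chen and Zhu [CZ] gave the leading asymptotics of its relative Reshetikhin–Turaev invariant outside a list of 28 pairs $(p,q)$, and of its Turaev–Viro invariant when $p\ge1000$ or $q\ge1000$. They expected the latter to hold whenever $W(p,q)$ is hyperbolic.

We remove both restrictions and treat a larger family. Write $B(s_1,s_2,s_3)$ for the filling of the Borromean rings with slopes $s_j$, with a dot for an unfilled cusp. Then $W(p,q)=B(-1,p/q,\cdot)$, and the $B(1/m,1/n,\cdot)$ are the double twist knot complements.

**Theorem 1.2.** Let $M$ be any hyperbolic Dehn filling of the Borromean rings with $k\ge1$ cusps, and let $L\subset\hat M$ be the link of unfilled components. There is $\zeta$ with $2\pi\zeta\equiv\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\pmod{\pi^2i}$ such that
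$$RT_r(\hat M,L;N)\sim h^{3/2}e^{h\zeta}\sum_{j\ge0}\omega_jh^{-j},\qquad \omega_0\neq0,\tag{1.1}$$
$$TV_r(M)\sim h^{k/2}e^{h\mathrm{Vol}(M)/\pi}\sum_{j\ge0}\upsilon_jh^{-j},\qquad \upsilon_0>0.\tag{1.2}$$
In particular Conjecture 1.1 holds for $M$.

**Corollary 1.3.** Suppose $W(p,q)$ is hyperbolic, that is, $p/q\notin\{\infty,0,-1,-2,-3,-4\}$. Let $y_0$ be the unique solution with $|\mathrm{Re}\,y|<\frac12$ of
$$(p+4q)y+\frac{p}{\pi i}\log\tan\pi\Big(\frac14-\frac y2\Big)=2,$$
and let $\gamma$ be the complex length of the core geodesic. Then
$$|\omega_0|^2=\frac{2\Omega}{\pi^2},\qquad \upsilon_0=\frac{\sqrt2\,\Omega}{\sqrt{\mathrm{Re}\sec\pi y_0}},\qquad\text{where }\ \Omega=\frac{|\sinh(\gamma/2)|^2}{|p-i(p+4q)\cos\pi y_0|}.$$

**Theorem 1.4.** For all but finitely many triples such that $B(s_1,s_2,s_3)$ is closed and hyperbolic, (1.1) holds with $L=\emptyset$ and (1.2) holds with $k=0$. In particular Conjecture 1.1 holds for all but finitely many hyperbolic Dehn fillings of the Whitehead link.

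**Remark 1.5.** The cusped case is thus settled for this family. In the closed case we expect no exceptions, but we neither remove nor list the finite exceptional set. It may contain, for example, the Weeks manifold. We also do not identify $\omega_0$ with a Reidemeister torsion.

Conjecture 1.1 is known for the figure-eight knot and the Borromean rings [DKY, WA], for all hyperbolic surgeries on the figure-eight knot [Oh, WY1], and, in its Turaev–Viro form, for Whitehead chains [Wo] and fundamental shadow links [BDKY]. Long surgeries on twist knots are treated in [CZ2, GMWY]. Recently Shen [Sh] proved it for long integral fillings of a fundamental shadow link, and Meng–Wu–Yang–Yang [MWYY] for integral fillings whose volume is close to that of the link complement. Theorem 1.2 has no hypothesis on slope length or volume.

As in [Oh, WY1, CZ], we use Poisson summation and the saddle point method. For short slopes the saddle point can leave the region where the potential function is concave, and we do not construct a global contour through it. Instead we regard the link invariant as a holomorphic function of the colors, on a domain whose distinguished boundary consists of flat structures. On that boundary the sharp upper bound is a piecewise linear computation. The maximum principle extends the bound to the whole domain, and the two-constants theorem then extends the asymptotics from the complete structure to the whole domain. The colors of the unfilled cusps enter only through a bounded holomorphic factor, so all terms of the Turaev–Viro sum are controlled at once.

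Section 2 fixes notation and Section 3 computes the invariants. Section 4 turns the sums into integrals, and Section 5 identifies the critical points. Sections 6 and 7 prove the expansions. The Appendix contains a volume estimate and the changes needed for the slope 2.

## 2. Preliminaries

### 2.1. The invariants

We use skein theory at $A=e^{\pi i/r}$, normalized as in [CZ] by $RT_r(S^3)=1$. Put $\xi=A^2$ and $\{n\}=\xi^n-\xi^{-n}$. We label the color $e_{a-1}$, $1\le a\le r-1$, by
$$x=1-a/h\in\mathbb X:=\tfrac1h(\mathbb Z+\tfrac12)\cap(-1,1).$$
The relative invariant $Z_r(\mathbf x)$ of $(\hat M,L)$ is even in each $x_j$, and the color $N$ corresponds to $|x|=\frac1{2h}$. By [DKY, BDKY],
$$TV_r(M)=\frac4r\sin^2\frac{2\pi}r\sum_{x_j>0}|Z_r(\mathbf x)|^2.\tag{2.1}$$
Other normalizations of $TV_r$ differ from this by a factor independent of $r$.

We write $f\preceq g$ if $|f|\le Ch^Cg$ for some constant $C$. We write $f\doteq g$ if $f=c\,i^{mN}e^{ic'/r}g$, where $|c|=1$, $m\in\mathbb Z$ and $c'\in\mathbb R$ are independent of $r$ and of all variables.

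### 2.2. Dilogarithm and Lobachevsky functions

For $0<\mathrm{Re}\,u<1$ let $\mathcal L(u)=-\int_0^u\log(2\sin\pi v)\,dv$. It satisfies
$$\mathcal L(1-u)=-\mathcal L(u),\qquad \mathcal L(2u)=2\mathcal L(u)-2\mathcal L(\tfrac12-u).$$
The regular ideal octahedron has volume $v_8=8\pi\mathcal L(\frac14)=3.6638\ldots$

Continue $\mathcal L$ to the strip $|\mathrm{Re}\,u|<1$ cut along $(-1,0]$. Then $U=\mathrm{Re}\,\mathcal L$ is continuous on the closed strip, $U(\bar u)=U(u)$, and $U(u)=U(u+1)+\pi|\mathrm{Im}\,u|$. For $0\le a\le1$,
$$U(iY)=\tfrac\pi2|Y|,\quad U(\tfrac12+iY)=0,\quad U(a+iY)=\pi(\tfrac12-a)|Y|+O(e^{-2\pi|Y|}),\quad |\partial_YU(a+iY)|\le\tfrac\pi2.\tag{2.2}$$
Shifting $u$ by $O(1/h)$ changes $hU(u)$ by $O(\log h)$ when $\mathrm{Im}\,u=O(\log h)$.

For $0<\mathrm{Re}\,u<\frac12$ we have $\mathrm{Re}\,\mathcal L''<0$, so $U$ is strictly concave horizontally and convex vertically. Moreover, for $0<\mathrm{Re}\,\theta<\frac12$,
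$$U(\theta+x)+U(\theta-x)\ \text{ is strictly decreasing in }x\in[0,\tfrac12],\tag{2.3}$$
because its derivative is $\log|\sin\pi(\theta-x)/\sin\pi(\theta+x)|$.

### 2.3. Quantum dilogarithm functions

Let $\varphi_N$ be the quantum dilogarithm of [CZ, §2.3], and put
$$S(u)=\exp\Big(\varphi_N(u)+\tfrac{\pi ih}2\big(u^2-u+\tfrac16\big)-\tfrac{\pi i}{24h}\Big).$$
This is the double sine function. It is meromorphic and real on $\mathbb R$, its zeros are $-(j+\frac12)/h-j'$ with $j,j'\in\mathbb Z_{\ge0}$, and
$$S(u)S(1-u)=1,\quad S(u-\tfrac1{2h})=2\sin(\pi u)S(u+\tfrac1{2h}),\quad S(u)=2\cos(\pi hu)S(u+1).\tag{2.4}$$
In particular $\{n\}!=i^n\sqrt h/S((n+\frac12)/h)$.

**Lemma 2.1.** (a) We have $|\log|S|-hU|\le\frac12\log2$ for $0\le\mathrm{Re}\,u\le1$, and $|S|\le3e^{hU}$ for $|\mathrm{Re}\,u|\le1$.

(b) Locally uniformly on the cut strip, $S(u+c/h)$ has an expansion $e^{h\mathcal L(u)}(2\sin\pi u)^{-c}(1+\sum_{j\ge1} a_j(u,c)h^{-j})$.

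(c) On the sector $|\arg u-j\pi|<\pi$, $|\mathrm{Re}\,u|<1$, put $S_j(u)=e^{-\pi ihju}S((-1)^ju)^{(-1)^j}$. Then $S_{j+1}/S_j-1$ is exponentially small on compact subsets of the overlap. Hence $S_j$ has the expansion (b) with $\mathcal L$ analytically continued.

*Proof.* By (2.4), the bounded harmonic function $\log|S|-hU$ equals $\frac12\log(1+e^{-2\pi h|Y|})$ at $u=iY$, and vanishes on $\mathrm{Re}\,u=\frac12$. Together with (2.4) this gives (a). The Schwarz formula for the strip gives
$$\log S(u)=h\mathcal L(u)+\frac12\int_{\mathbb R}\log(1+e^{-2\pi h|Y|})\cot\pi(u-iY)\,dY.$$
Expanding the cotangent at $Y=0$ gives (b); for $\mathrm{Re}\,u\le0$ one first deforms the contour around the pole. Part (c) follows from $S(u)S(-u)=2\cos\pi hu$. ∎

## 3. Computations of the relative Reshetikhin–Turaev invariant

### 3.1. Rational surgery

Surgery with slope $s=p/q$ on a component replaces a function $f$ of its color by $\langle f\rangle_s=\frac12\sum_{x\in\mathbb X}\psi_s(x)f(x)$, where $\psi_s$ is an even function with $|\psi_s|\le1$. The next lemma is a form of the formulas in [Je, WY1].

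**Lemma 3.1.** Let $q\ne0$ and $pp'\equiv1\pmod q$, and put $G_n(x)=\frac{\pi i}{2q}(px^2-2nx+p'n^2)$. For $f\in C_c^\infty(-1,1)$,
$$\langle f\rangle_s\doteq\sqrt{\frac h{2|q|}}\sum_{n\text{ odd}}(-1)^{\frac{n-1}2}\int f(x)\sin\frac{\pi(x-p'n)}q\,e^{hG_n(x)}dx.$$
If $f(x)=r^{-1/2}\sum_{z\in\mathbb X}\hat f(z)e^{\pi ihxz}$ on $\mathbb X$ with $\hat f$ even, then $\langle f\rangle_s\doteq\langle\hat f\rangle_{-1/s}$.

*Proof.* A continued fraction for $s$ gives $\psi_s\doteq\mathsf T^{b_l}\mathsf S\cdots\mathsf T^{b_1}\mathsf Se_0$, where $\mathsf T$ is the twist and $\mathsf S$ is the unitary Hopf link matrix. Put $\mu=hx$. Extend functions of $\mu$ antiperiodically with period $r$, and view them as Dirac combs on $\mathbb Z+\frac12$.

Up to $\doteq$, $\mathsf T$ is then multiplication by $e^{\pi i\mu^2/r}$, and $\mathsf S$ is the Fourier transform with kernel $r^{-1/2}e^{-2\pi i\mu\mu'/r}$. By Gaussian integration their product has kernel
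$$|rq|^{-1/2}e^{\pi i(p\mu^2-2\mu\mu'+p'\mu'^2)/qr}.$$
Applying it to $e_0=\sum_{n\text{ odd}}(-1)^{\frac{n-1}2}(\delta_{nh-1}-\delta_{nh+1})$ gives the first claim. The second is the identity $\mathsf S\psi_s\doteq\psi_{-1/s}$. ∎

### 3.2. Habiro's formula

For $a_j\le N$, the bracket of the Borromean rings is [Ha]
$$\frac{(-1)^{a_1+a_2+a_3-3}}{\{1\}}\sum_{m=0}^{N-1}(-1)^m\Big(\frac{\{m\}!}{\{2m+1\}!}\Big)^2\prod_{j=1}^3\prod_{l=-m}^m\{a_j+l\}.$$
Put $\theta=(N-m)/h$ and $P_\theta(x)=S(\theta+x)S(\theta-x)$. By (2.4),
$$\prod_{l=-m}^m\{a+l\}=2i(-1)^{N-a}P_\theta(x),\qquad \frac{\{2m+1\}!}{\{m\}!}\doteq2i^m\frac{S(2\theta-\frac1{2h})}{S(\theta)}.$$
So the invariant of the Borromean rings is
$$\doteq\frac1{\sin(\pi/h)}\sum_{\theta\in\frac1h\mathbb Z\cap(0,1)}\frac{S(\theta)^2}{S(2\theta-\frac1{2h})^2}P_\theta(x_1)P_\theta(x_2)P_\theta(x_3).\tag{3.1}$$
Note that $P_\theta(x)=0$ for $x\in\mathbb X$ with $|x|>\theta$.

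**Lemma 3.2.** Put $\theta^\#=\frac12+\frac1{2h}-\theta$. For $\theta$ as in (3.1),
$$\hat P_\theta(2y)\doteq\tfrac1{\sqrt2}S(2\theta-\tfrac1{2h})P_{\theta^\#}(y),$$
$$\langle P_\theta\rangle_1\doteq F_1(\theta):=e^{\pi i\theta-\frac{\pi ih}2(\theta^2+\theta)}\frac{S(2\theta-\frac1{2h})}{S(\theta)},$$
$$\langle P_\theta\rangle_2\doteq F_2(\theta):=\tfrac1{\sqrt2}e^{\frac{\pi i}2(1-h)\theta}S(\theta-\tfrac1{2h})S(\theta+\tfrac12).$$

*Proof.* Let $n=2m+1$, and let $\binom nj$ be the symmetric $\xi$-binomial coefficient. The binomial theorem gives
$$P_\theta(x)\doteq\frac12\sum_j(-1)^j\binom nje^{-2\pi ihxy},\qquad y=\tfrac12-\theta-\tfrac jh.$$
By (2.4), $(-1)^j\binom nj\doteq h^{-1/2}S(2\theta-\frac1{2h})P_{\theta^\#}(y)$. The substitution $j\mapsto n-j$ turns the terms with $y<-\frac12$ into those with $y>-\frac12$ and the opposite exponent. This proves the first formula.

The second is Habiro's formula for the Whitehead link [Ha], which says $\langle P_\theta\rangle_1\doteq\frac12(-1)^m\xi^{-m(m+3)/2}\{2m+1\}!/\{m\}!$.

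For the third (compare [BBL]), use $\sum_{a\bmod r}\xi^{a^2+2ca}=i^{N^2}\sqrt r\,\xi^{-c^2}$ and Gauss's binomial identity:
$$\langle P_\theta\rangle_2\doteq\frac{i^{N^2}}2\sum_j(-1)^j\binom nj\xi^{-(m+1-j)^2}=\frac{i^{N^2}}2\xi^{-(m+1)^2}\prod_{j=1}^{n}(1+(-\xi)^j).$$
Separate the even and odd $j$, and apply (2.4) and $i^{N^2}\sqrt2\cos\frac{\pi h}2=(-i)^N$. ∎

### 3.3. The cases

A filling with a slope $\infty$ is a filling of an unlink. A filling with a slope $0$ contains a non-separating torus. For integers $s_1,s_2$, the manifold $B(s_1,s_2,\cdot)$ is a once-punctured torus bundle with trace $2-s_1s_2$, so it is a graph manifold when $0<s_1s_2\le4$. None of these manifolds is hyperbolic or has a hyperbolic filling, and we exclude them from now on.

We may permute the slopes, and we may change all their signs by taking the mirror image. Apart from the unfilled link, this leaves four cases. We always take $q_j>0$.

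- **A.** Two slopes $s_1,s_2\notin\{\pm1,\pm2\}$. Put $F(\theta)=P_\theta(x)$, where $x=x_1$.
- **A′.** Only one slope, $s_2$. Put $F(\theta)=S(\theta)^2$; this is case A with $x=0$.
- **B.** Two slopes, with $s_1=1$. Put $F=F_1$.
- **C.** Two slopes, with $s_1=2$ and $s_2\ne\pm1$. Put $F=F_2$.

In each case we use the Fourier dual variable $y=y_2$ for the second component. We put $z=(x,2y)$ in case A and $z=2y$ otherwise, and define
$$K(\theta,z)=F(\theta)\,\frac{S(\theta)^4}{S(2\theta-\frac1{2h})}\,P_{\theta^\#}(y).$$
Its exponent is the potential function
$$V=2\mathcal L(\theta)+2\mathcal L(\tfrac12-\theta)+g(\theta)+\mathcal L(\tfrac12-\theta+y)+\mathcal L(\tfrac12-\theta-y),$$
where $g$ is, in cases A, B, C respectively,
$$\mathcal L(\theta+x)+\mathcal L(\theta-x),\qquad \mathcal L(\theta)-2\mathcal L(\tfrac12-\theta)-\tfrac{\pi i}2(\theta^2+\theta),\qquad \mathcal L(\theta)-\mathcal L(\tfrac12-\theta)-\tfrac{\pi i}2\theta.$$

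## 4. Poisson summation formula

### 4.1. The sum over $\theta$

Write $Y=\mathrm{Im}\,\theta$ and $H=2\log h$. Let $\Sigma$ be the rectangle $\frac1{2h}\le\mathrm{Re}\,\theta\le\frac12$, $|Y|\le H$. Put $E(\theta)=2U(\theta)+2U(\frac12-\theta)$. By (2.2), $hE=\pi h|Y|+O(\log h)$ on $\partial\Sigma$.

**Lemma 4.1.** Let $f$ be holomorphic on $\Sigma$. Let $\theta_j$ be the points in $\Sigma$ of a real progression of step $1/h$ that stays at distance at least $\frac1{4h}$ from $\partial\Sigma$.

(a) If $f\preceq e^{hE}$, then $\sum(-1)^jf(\theta_j)\preceq1$.

(b) If $f\preceq e^{2hE}$, then $\sum f(\theta_j)-h\int_{1/2h}^{1/2}f\,d\theta\preceq1$.

*Proof.* By the residue theorem, both expressions are integrals over $\partial\Sigma$. The kernel is $\pi h/\sin\pi h(\theta-\theta_0)$ in (a), and is a constant times $h/(e^{\mp2\pi ih(\theta-\theta_0)}-1)$ on the upper and lower halves in (b). These kernels are $\preceq e^{-\pi h|Y|}$ and $\preceq e^{-2\pi h|Y|}$ respectively. ∎

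A *test function* is a holomorphic function $\beta$ on $\Sigma$ bounded by a fixed constant. All estimates below are uniform in $\beta$. By Lemma 2.1 and (2.3),
$$\beta_x(\theta)=P_\theta(x)/S(\theta)^2$$
is a test function for real $|x|\le\frac12$. Define
$$I(z)=\int K(\theta,z)\beta(\theta)\,d\theta,$$
where the path runs in $\Sigma$ from $\frac1{2h}$ to $\frac12$, except in case B, where it ends at $\frac12-iH$.

**Proposition 4.2.** If an unfilled component has $|x_j|>\frac12$, then $Z_r\preceq1$. Otherwise let $\beta=\prod\beta_{x_j}$, the product being over the unfilled components. Then
$$Z_r\doteq\frac h{\sqrt2\sin(\pi/h)}\langle I\rangle+O(h^C).$$
Here $\langle\ \rangle$ is the pairing with slope $-1/s_2$ in the variable $2y$ and, in case A, with slope $s_1$ in $x$. We set $I=0$ for $|x|>\frac12$.

*Proof.* Consider first the terms $\theta=\frac12+\theta'>\frac12$ of (3.1), with $0<x_j<1$. By (2.4),
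$$P_\theta(x)=\pm\tfrac12(-1)^{h\theta}P_{\theta'}(x-\tfrac12),\qquad S(2\theta-\tfrac1{2h})=\pm\tfrac12S(2\theta'-\tfrac1{2h}),$$
with signs independent of $\theta$. These terms therefore form an alternating sum of a function of $\theta'$ whose exponent is at most
$$6U(\theta')-2U(\tfrac12-\theta')-2U(2\theta')=E(\theta').$$
At most one $\theta'$ lies outside $\Sigma$, and that term is $\preceq1$. By Lemma 4.1(a) the sum is $\preceq1$, and it remains so after surgery.

For $\theta<\frac12$ apply Lemmas 3.1 and 3.2. We have $\mathrm{Re}\,g\le2U(\theta)$ for real $z$. This is (2.3) in case A; in cases B and C it holds on both sides of the strip by (2.2), hence inside. So $K\beta\preceq e^{2hE}$, and Lemma 4.1(b) applies. In case B we have $\mathrm{Re}\,V=0$ on the added segment when $y$ is real. ∎

### 4.2. The sum over the surgery colors

Subscripts $R$ and $I$ denote real and imaginary parts. A *chart* is a holomorphic function $\Phi$ on a domain $D\subset\mathbb C^d$ with the following properties:

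- $D$ and $\Phi$ are invariant under the sign change of each variable;
- $\mathrm{Re}\,\Phi''$ is negative definite;
- with $l=\nabla\Phi/\pi i$, the map $z\mapsto(z_R,l_R)$ is a diffeomorphism onto a convex set $\Pi$.

On $\Pi$ define $\mathcal V=\mathrm{Re}\,\Phi+\pi z_I\cdot l_R$. Then
$$d\mathcal V=\pi(z_I\cdot dl_R-l_I\cdot dz_R),\tag{4.1}$$
and the Hessian of $\mathcal V$ is $\overline{dz}^{\,T}(\mathrm{Re}\,\Phi'')\,dz$. So $\mathcal V$ is strictly concave, and it is even in each pair $(z_{jR},l_{jR})$. In our examples it is the volume function of Casson and Rivin, divided by $2\pi$.

Fix slopes $p_j/q_j$ with $q_j\neq0$. Write $G_n=\sum_jG_{n_j}(z_j)$, and let $\Pi_n\subset\Pi$ be defined by $p_jz_{jR}+q_jl_{jR}=n_j$. Put $\mathbf1=(1,\dots,1)$.

**Proposition 4.3.** Suppose $\{\mathcal V\ge\nu\}$ is compact and $\sup_{\Pi_{\mathbf 1}}\mathcal V>\nu$.

(a) The maximum of $\mathcal V$ on $\Pi_{\mathbf 1}$ is attained at a nondegenerate critical point $z^0$ of $\Phi+G_{\mathbf 1}$. It equals $\mathrm{Re}\,\zeta$, where $\zeta$ is the critical value. No coordinate $z^0_j$ is real.

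(b) Let $f$ be defined on $\mathbb X^d\cup D$, even in each variable, and holomorphic on $D$. Suppose $f\preceq e^{h\mathrm{Re}\,\Phi}$ locally uniformly on $D$. Suppose also that $f\preceq e^{h\nu}$ on $\mathbb X^d\setminus Q$, where $Q=\{z\in D\cap\mathbb R^d:\mathrm{Re}\,\Phi\ge\nu\}$. Then, for some $\epsilon>0$,
$$\langle f\rangle\doteq\int_\Gamma f\,e^{hG_{\mathbf 1}}\prod_j\sqrt{\frac{2h}{|q_j|}}\sin\frac{\pi(z_j-p_j')}{q_j}\,dz+O(e^{h(\mathrm{Re}\,\zeta-\epsilon)}).$$
Here $\Gamma$ is an arbitrarily small real $d$-disc on which $\mathrm{Re}(\Phi+G_{\mathbf 1})$ has a unique, nondegenerate maximum, at $z^0$.

*Proof.* (a) By (4.1), the maximum satisfies $p_jz_{jI}+q_jl_{jI}=0$. Hence $p_jz_j+q_jl_j=1$, which is the critical point equation. It is nondegenerate since $\mathrm{Re}\,\Phi''<0$. If $z_j^0$ were real, the gradient of $\mathcal V$ in the $j$-th pair would vanish. By evenness and strict concavity that pair would be $(0,0)$, which is impossible on $\Pi_{\mathbf 1}$.

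(b) Multiply $f$ by an even cutoff $\chi$ equal to 1 near $Q$, and apply Lemma 3.1. We estimate the term with index $n$.

For large $|n|$, integrate by parts to gain a factor $|n|^{-2d}$. Then shift the contour near $Q$ by a small fixed imaginary amount in the direction $-(n_j/q_j)_j$. The exponent is then at most $\nu$, so all these terms together are $\preceq e^{h\nu}$.

For each of the finitely many other $n$, put $\lambda_j=(n_j-p_jz_{jR})/q_j$. Then
$$\mathrm{Re}(\Phi+G_n)=\mathcal V(z_R,l_R)+\pi z_I\cdot(\lambda-l_R).\tag{4.2}$$
Fix $z_R\in Q$. By (4.1), the point with $z_I=0$ maximizes $\mathcal V(z_R,\cdot)$. Starting there, move $l_R$ along the segment towards $\lambda$, and stop on reaching $\lambda$ or when $\mathcal V$ has dropped to $\nu$. Since $\mathcal V$ decreases along the way, (4.1) shows that the last term of (4.2) is nonpositive.

By strict concavity the stopping point depends continuously on $z_R$, and nothing moves on $\partial Q$. So this deforms the contour inside a compact set on which $\chi=1$. On the new contour the exponent is at most $\nu$, except over $\Pi_n$, where it equals $\mathcal V$.

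If some $|n_j|\ge3$, then dividing the $j$-th pair by $n_j$ for every $j$ maps $\Pi_n$ into $\Pi_{\mathbf 1}$ and strictly increases $\mathcal V$. Such terms are therefore negligible. The $2^d$ terms with all $n_j=\pm1$ are equal, by the symmetries $(z_j,n_j)\mapsto(-z_j,-n_j)$. The term $n=\mathbf 1$ localizes at $z^0$. ∎

## 5. The geometry of the critical point

### 5.1. Critical point equations

Put $\tau=\cot\pi\theta$, so that $0<\mathrm{Re}\,\theta<\frac12$ corresponds to $\mathrm{Re}\,\tau>0$. Put $w_\pm=(x\pm y)/2$. Differentiating gives
$$e^{\partial_\theta V}=\frac{(1+\tau^2)\cos^2\pi y-1}{\rho},$$
with $\rho$ as in the table below. The table also gives a simple root $\tau(z)$ of $e^{\partial_\theta V}=1$ and a simply connected domain $D$.

| Case | $\rho$ | $\tau(z)$ | $D$ |
|---|---|---|---|
| A | $\tau^{-2}\cos^2\pi x-\sin^2\pi x$ | $\cos\pi x/\cos\pi y$ | $\lvert\mathrm{Re}\,w_\pm\rvert<\frac14$ |
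| B | $2i/(\tau-i)$ | $i+\sec\pi y$ | $\lvert\mathrm{Re}\,y\rvert<\frac12$ |
| C | $i/\tau$ | $\frac12\big(i+\sqrt{4\sec^2\pi y-1}\big)$ | $\lvert\mathrm{Re}\,y\rvert<\frac12$, minus the slits $y\in i\mathbb R$, $\cos\pi y\ge2$ |

On $D$ we have $\mathrm{Re}\,\tau>0$, since $|\arg\cos\pi u|\le\pi|\mathrm{Re}\,u|$ for $|\mathrm{Re}\,u|<\frac12$. We also have $\rho\ne0$; in case A, $\rho=\cos2\pi w_+\cos2\pi w_-$. At the root $\theta(z)$,
$$\cos\pi(\theta+y)\cos\pi(\theta-y)=\rho\sin^2\pi\theta,$$
and in case A also $\sin\pi(\theta+x)\sin\pi(\theta-x)=\rho\cos^2\pi\theta$. So no argument of $\mathcal L$ in $V$ vanishes, and $V$ continues analytically from $z=0$ along $\theta(z)$. One checks that $\partial_\theta V=0$ at $z=0$. Hence $\theta(z)$ is a nondegenerate critical point for every $z\in D$.

Put $\Phi(z)=V(\theta(z),z)$, and define $y_1,x_2$ by $\partial_x\Phi=2\pi iy_1$ and $\partial_y\Phi=-2\pi ix_2$. Then
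$$\tan\pi y_j=i\tau\tan\pi x_j.\tag{5.1}$$
Let $\ell(w)=2\mathcal L(\frac14+w)+2\mathcal L(\frac14-w)$. Then
$$\Phi=\ell(w_+)+\ell(w_-)\ \text{ in case A},\qquad \Phi=\ell(y/2)+\tfrac{\pi i}2(y^2-\tfrac14)\ \text{ in case B}.\tag{5.2}$$
Indeed, the derivatives agree by direct substitution. The values agree at $z=0$ in case A, and both sides tend to 0 as $y\to\frac12$ along the real axis in case B.

Write $\ell'(w)=4\pi iw^*$ and $\sigma=ie^{2\pi iw}$. Then $\frac{1+\sigma}{1-\sigma}=ie^{2\pi iw^*}$. A point $\sigma$ of the upper half-plane is determined by the arguments of $\sigma$ and $\frac{1+\sigma}{1-\sigma}$. So $w\mapsto(2\mathrm{Re}\,w,2\mathrm{Re}\,w^*)$ is a diffeomorphism from $|\mathrm{Re}\,w|<\frac14$ onto the square $(-\frac12,\frac12)^2$. On this square put
$$v=2\pi(\mathrm{Re}\,\ell+\mathrm{Im}\,w\,\mathrm{Im}\,\ell').$$
This is twice the total volume of the ideal tetrahedra of shapes $\sigma$ and $-1/\sigma$. It is strictly concave, has maximum $v(0,0)=v_8$, and tends to 0 at the boundary.

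Put $b_j=\mathrm{Re}\,x_j$ and $c_j=\mathrm{Re}\,y_j$. By (5.2), $\Phi$ is a chart in cases A, A′ and B, with $2\pi\mathcal V$ equal respectively to
$$v(b_1+c_2,\,c_1-b_2)+v(b_1-c_2,\,c_1+b_2),\qquad 2v(c_2,b_2),\qquad v(c_2,\,2b_2+c_2).$$
For the slopes in Proposition 4.2, the equations of $\Pi_{\mathbf 1}$ are $p_jb_j+2q_jc_j=1$.

**Lemma 5.1.** In each case Proposition 4.3(a) applies, with some $\nu>0$. In case A one can take $\nu>v_8/2\pi$.

*Proof.* In case A, $2\pi\mathcal V\le v_8$ at $\partial\Pi$, and Lemma 8.1 applies. In cases A′ and B, $\mathcal V$ vanishes at $\partial\Pi$, so we only need $\Pi_{\mathbf 1}\neq\emptyset$. This means $|p_2|+2q_2>2$ in case A′, and $\max(q_2,|q_2-p_2/2|)>1$ in case B. Both hold for all slopes not excluded in §3.3. Case C is treated in §8.2. ∎

### 5.2. Geometric equation

Write the logarithmic holonomies of the meridians and longitudes of the Borromean rings as $2\pi ix_j$ and $4\pi iy_j$. Near the complete structure they satisfy (5.1) for $j=1,2,3$, where $\tau$ is the root near 1 of
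$$\rho_1\rho_2\rho_3=\tau^{-2},\qquad \rho_j=\tau^{-2}\cos^2\pi x_j-\sin^2\pi x_j.\tag{5.3}$$
For real $x_j$ this is the tangent rule for Borromean cone manifolds [HLM, Me], and it extends by analyticity.

**Lemma 5.2.** In case A, every $z\in D$ comes from a positively oriented solution of the gluing equations of the Borromean rings. Its holonomies are $x_1,y_1,x_2,y_2$, and its third cusp is complete.

*Proof.* We use the standard decomposition into two ideal octahedra $O,O'$, mirror images of each other [Pu]. Each has poles $P_1,P_2$ at the first two cusps and an equator $E_1E_2E_3E_4$ at the third. Within each octahedron, $P_1E_1E_2$ is glued to $P_1E_4E_3$ and $P_2E_2E_3$ to $P_2E_1E_4$. These gluings are the two meridians. The remaining faces are glued to the corresponding faces of the other octahedron.

Let $O(\sigma_1,\sigma_2)$ have poles $\infty,0$ and equator $1,\sigma_1,\sigma_1\sigma_2,-\sigma_2$. It consists of four tetrahedra of shapes $\sigma_1,\sigma_2,-1/\sigma_1,-1/\sigma_2$. Put
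$$\sigma_1=i\tan\pi(\tfrac14+w_-),\quad \sigma_2=ie^{2\pi iw_+},\quad \sigma_1'=i\tan\pi(\tfrac14+w_+),\quad \sigma_2'=ie^{2\pi iw_-}.$$
These lie in the upper half-plane. Realize $O$ as $O(\sigma_1,\sigma_2)$, and $O'$ as $O(\sigma_1',\sigma_2')$ with the labels $E_1\leftrightarrow E_2$ and $E_3\leftrightarrow E_4$ exchanged.

The equatorial edge equations hold because opposite equatorial edges carry shapes $\sigma$ and $-1/\sigma$. The other edge equations say that each meridian has the same holonomy in $O$ and in $O'$. In both octahedra these holonomies are
$$-\sigma_2\sigma_2'=e^{2\pi ix_1},\qquad \sigma_1/\sigma_1'=e^{-2\pi ix_2}.$$
The angle sums are $2\pi$ by continuity from $z=0$. Up to orientation, the longitudes have holonomies $(\sigma_1\sigma_1')^2=e^{-4\pi iy_1}$ and $(\sigma_2/\sigma_2')^2=e^{4\pi iy_2}$.

Finally, (5.1) and the critical point equation give $\rho_1\rho_2=1$. So (5.3) forces $x_3=0$ near $z=0$, and hence on all of $D$. ∎

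### 5.3. The critical value gives the complex volume

We normalize the Neumann–Zagier potential $\Psi$ of a cusped manifold by $\partial\Psi/\partial x_j=2\pi iy_j$ and $2\pi\Psi(0)=\mathrm{Vol}+i\,\mathrm{CS}$. It is defined modulo $\frac{\pi i}2\mathbb Z$. Using $2y_j$ as the variable in place of $x_j$ replaces $\Psi$ by $\Psi-2\pi ix_jy_j$.

Suppose a path of positively oriented solutions leads from the complete structure to a point at which some cusps satisfy $p_jx_j+2q_jy_j=1$ and the others are complete. Then this point is the complete structure of the filled manifold [Th], and the potential of that manifold is the critical value of $\Psi+G_{\mathbf 1}$ [NZ, Yo]. As in [CZ, §5.4], this formula fixes our sign convention for $\mathrm{CS}$.

For small values $\mathbf x$ of the unfilled variables, let $\Phi_M(\mathbf x)$ be the critical value in $(\theta,z)$, near $(\theta(z^0),z^0)$, of
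$$V+G_{\mathbf 1}+\sum_{j\text{ unfilled}}\big(\mathcal L(\theta+x_j)+\mathcal L(\theta-x_j)-2\mathcal L(\theta)\big).\tag{5.4}$$
It is even in each $x_j$, and
$$\Phi_M''(0)=-2\pi\tau_0\,\mathrm{Id},\qquad\text{where }\tau_0=\tau(z^0)\text{ and }\mathrm{Re}\,\tau_0>0.\tag{5.5}$$
For the unfilled link we take $V=4\mathcal L(\theta)+4\mathcal L(\frac12-\theta)$, with no variable $z$ and $\tau_0=1$.

**Proposition 5.3.** The manifold $M$ is hyperbolic, and $\Phi_M$ is its Neumann–Zagier potential up to an additive constant $\kappa$. This constant vanishes outside cases B and C, and in those two cases it does not depend on $s_2$.

*Proof.* Omit $G_{\mathbf 1}$ from (5.4) and take the critical value in $\theta$ alone. In case A the critical point equation is (5.3), and the derivatives of the critical value are given by (5.1). The value at the origin is $2v_8/2\pi$, and the Borromean rings have volume $2v_8$ and $\mathrm{CS}=0$. So near the origin this function is their potential.

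At a positively oriented solution, the holonomies of one chosen curve on each cusp are local coordinates on the solution space [Ch]. The identification therefore continues analytically along the structures of Lemma 5.2. This settles the unfilled link and cases A and A′.

By (5.1), the condition $s_1x_1+2y_1=1$ turns $\rho_1$ into $2i/(\tau-i)$ for $s_1=1$, and into $i/\tau$ for $s_1=2$. By case A′, the complete structure of $B(s_1,\cdot,\cdot)$ has $\mathrm{Re}\,\tau>0$, so it is the point $y=0$ of the table. Hence, near $y=0$, our function is the potential of $B(s_1,\cdot,\cdot)$ up to a constant.

In case B, Neumann and Reid [NR] realize every $y$ with $|\mathrm{Re}\,y|<\frac12$ on the Whitehead link by four positively oriented tetrahedra. Their shapes are $\sigma,\sigma,-1/\sigma,-1/\sigma$ with $\sigma=ie^{\pi iy}$. So the identification continues to $z^0$ as before. Case C is completed in §8.2. ∎

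## 6. Asymptotic expansion of the relative Reshetikhin–Turaev invariants

We treat cases A, A′ and B here. The changes for case C are in §8.2.

### 6.1. An upper bound

**Proposition 6.1.** For $z\in\overline D$ with bounded imaginary part, $I(z)\preceq e^{h\mathrm{Re}\,\Phi(z)}$.

*Proof.* Put $X=\mathrm{Im}\,x$, $X'=\mathrm{Im}\,y$ and $Y_+=\max(Y,0)$. We first prove the bound for $\mathrm{Re}\,y=\frac12$, $\mathrm{Re}\,x=0$ and $|X|,|X'|\le\log h$. There (5.2) and (2.2) give
$$\mathrm{Re}\,\Phi=\pi\max(|X|,|X'|)\ \text{ in case A},\qquad \mathrm{Re}\,\Phi=\pi\max(0,-X')\ \text{ in case B}.$$

Use $S(\theta^\#-y)=2\cos(\pi h(\theta^\#-y))\,S(1+\theta^\#-y)$ and split the cosine. This gives $K=K_++K_-$, with $K_\pm$ holomorphic on $\Sigma$ and
$$K_\pm\preceq\exp h\big(u(\theta)\pm\pi(Y+X')\big).$$
Here $u$ is $\mathrm{Re}\,V$ with $U(\frac12-\theta-y)$ replaced by $U(\frac32-\theta-y)$. By (2.2), it has the following values on $\partial\Sigma$, up to $O(\log h/h)$.

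- In case A, $u=\pi|Y|+\pi\max(|Y|,|X|)-\pi\max(|Y|,|X'|)$ on the left side, and $u=\pi|Y|$ on the other three sides.
- In case B, $u=\pi|Y|+\pi Y_+-\pi\max(|Y|,|X'|)$ on the left side, $u=\pi Y$ on the top and right sides, and $u\le0$ on the bottom.

Integrate $K_+\beta$ along $\partial\Sigma$ counterclockwise and $K_-\beta$ clockwise. In case A both exponents are at most $\pi|X'|+\pi(|X|-|X'|)_+=\mathrm{Re}\,\Phi$. In case B the first path consists of the lower left side and the bottom, where the exponent is at most 0. Along the second path the exponent is at most $-\pi X'$. This proves the bound on this part of the boundary.

By evenness the bound also holds for $\mathrm{Re}\,y=-\frac12$. In case A the exponents are symmetric under $(\theta,x)\leftrightarrow(\frac12-\theta,y)$, so it holds whenever both $\mathrm{Re}\,w_+$ and $\mathrm{Re}\,w_-$ equal $\pm\frac14$.

Now $\log|I|-h\mathrm{Re}\,\Phi$ is subharmonic in $y$ in case B, and in each of $w_\pm$ in case A. Truncate the strips at $|\mathrm{Im}\,y|=\log h$, respectively $|\mathrm{Im}\,w_\pm|=\frac12\log h$. The function is at most $C\log h$ on the vertical sides and at most $Ch\log h$ on the horizontal sides. Seen from a point of bounded height, the horizontal sides have harmonic measure $O(h^{-\pi})$. The maximum principle, applied in one variable after the other, gives the claim. Case A′ is the restriction to $x=0$. ∎

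### 6.2. Localization

Fix $z^1\in D$. Near $(\theta(z^1),z^1)$, form $K^\flat$ from $K$ by replacing the factors $S(\theta\pm x)$ and $S(\theta^\#\pm y)$ with the branches $S_j$ reached by continuation from $z=0$. By Lemma 2.1, $K^\flat$ has an expansion $e^{hV}(k_0+k_1/h+\cdots)$ with $k_0\ne0$.

Let $I^\flat(z)=\int K^\flat\beta\,d\theta$, taken over a short segment of steepest descent through $\theta(z^1)$, oriented by continuity from $z=0$. Near $z^1$ this function is holomorphic. Moving the segment through $\theta(z)$ shows that $I^\flat\preceq e^{h\mathrm{Re}\,\Phi}$. By Lemma 2.1(c), different local choices of $I^\flat$ agree up to $O(e^{h(\mathrm{Re}\,\Phi-\epsilon)})$.

**Proposition 6.2.** Every $z^1\in D$ has a neighborhood on which $I-I^\flat=O(e^{h(\mathrm{Re}\,\Phi-\epsilon)})$ for some $\epsilon>0$.

*Proof.* At $z=0$, the function $V$ is a quadratic polynomial with imaginary coefficients plus a nonnegative combination of $\mathcal L(\theta)$ and $\mathcal L(\frac12-\theta)$. So $\mathrm{Re}\,V$ is strictly concave horizontally and convex vertically.

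Take the horizontal segment through $\theta(0)$, and join it to the endpoints of the path along the sides of $\Sigma$. At those endpoints $\mathrm{Re}\,V$ tends to 0, which is less than $\mathrm{Re}\,\Phi(0)$. So $\mathrm{Re}\,V$ has a strict maximum on this path at $\theta(0)$. The exponents vary continuously with $z$; on the long segment in case B they are $O(|X'|)$ by (2.2). This proves the claim near $z=0$.

The set of $z^1$ for which the claim holds is open. Let $z^1\in D$ be in its closure. On a ball about $z^1$, the holomorphic function $(I-I^\flat)e^{-h\Phi}$ is $\preceq1$ by Proposition 6.1, and it is exponentially small on some smaller ball. By the two-constants theorem it is exponentially small near $z^1$. Since $D$ is connected, the claim holds everywhere. ∎

### 6.3. Final proof

**Theorem 6.3.** Let $M$ be as in Theorem 1.2. After changing $\Phi_M$ by an element of $\frac{\pi i}2\mathbb Z$, there are holomorphic functions $Z_r^\flat$ near $0\in\mathbb C^k$, even in each variable, with a uniform expansion
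$$Z^\flat_r(\mathbf x)\sim h^{3/2}e^{h\Phi_M(\mathbf x)}\sum_{j\ge0}A_j(\mathbf x)h^{-j},\qquad A_0(0)\ne0.$$
For colors near 0 we have $Z_r-Z_r^\flat=O(e^{h(\mathrm{Re}\,\Phi_M(0)-\epsilon)})$. Outside any neighborhood of 0, $Z_r$ itself satisfies a bound of this form.

*Proof.* We apply Proposition 4.3(b) to $f=I$. Its hypotheses follow from Proposition 6.1, except at the real points with $|x|+|y|>\frac12$ in case A.

For real $\theta$, the four terms of $V$ that involve $x$ or $y$ cancel when $|x|+|y|=\frac12$. By (2.3) their real part is nonpositive beyond that. At these points, therefore, $I\preceq e^{h\max E}=e^{hv_8/2\pi}\le e^{h\nu}$, where the maximum is over real $\theta$.

Propositions 4.2, 4.3 and 6.2 now express $Z_r$, up to the stated error, as an integral over a small real disc through $(\theta(z^0),z^0)$. The integrand is
$$K^\flat e^{hG_{\mathbf 1}}\prod\beta_{x_j}\prod\sin\frac{\pi(z_j-p_j')}{q_j},$$
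and $\mathrm{Re}(V+G_{\mathbf 1})$ has a unique nondegenerate maximum on the disc. For the unfilled link the same follows directly from (3.1) and Lemma 4.1.

Let $Z_r^\flat$ be this integral with its prefactor. If some $|x_j|\ge\delta$, then $\beta_{x_j}$ is exponentially small on the disc by (2.3). This gives the last assertion. For small complex $\mathbf x$ the exponent is (5.4), and the saddle point method with parameters gives the expansion. The sines do not vanish at $z^0$, because no $z_j^0$ is real. Finally, the phase $i^{mN}$ is absorbed into $\Phi_M$, and $e^{ic'/r}$ into the series. ∎

**Corollary 6.4.** Fill all cusps of $M$ along sufficiently long slopes. The resulting closed manifold satisfies (1.1), with $\zeta$ replaced by $\zeta+\kappa$.

*Proof.* By (5.5), $\Phi_M$ is a chart near 0. Choose $\nu$ slightly below $\mathrm{Re}\,\Phi_M(0)$. For long slopes $\Pi_{\mathbf 1}$ passes close to the origin, so Proposition 4.3 applies, by Theorem 6.3. The saddle point method gives the expansion, with nonzero leading term. The critical value is identified by §5.3 and Thurston's Dehn filling theorem. ∎

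*Proof of (1.1).* Let $s_1\in\{1,2\}$, let $s_2$ be long, and let $s_3$ be much longer. Corollary 6.4 gives two expansions for $B(s_1,s_2,s_3)$. One starts from $B(s_1,\cdot,\cdot)$, where $\kappa=0$, and the other from $B(s_1,s_2,\cdot)$. Comparing them gives $\kappa\in\frac{\pi i}2\mathbb Z$ in cases B and C. Now put $x_j=\frac1{2h}$ in Theorem 6.3, and use that $\Phi_M$ is even. ∎

*Proof of Theorem 1.4.* Suppose (1.1) fails for infinitely many hyperbolic triples. Pass to a sequence of them in which each slope is either constant or tends to infinity in length. The constant slopes define a cusped filling $M$. It has hyperbolic fillings, so it is not among those excluded in §3.3. This contradicts Corollary 6.4. The Turaev–Viro statement follows from (2.1). ∎

## 7. Asymptotic expansion of the Turaev–Viro invariant

*Proof of (1.2).* By Theorem 6.3, we may replace the sum (2.1) by $2^{-k}\sum|Z_r^\flat|^2$ over the colors in a small neighborhood of 0. By (5.5),
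$$\mathrm{Re}\,\Phi_M(\mathbf x)=\frac{\mathrm{Vol}(M)}{2\pi}-\pi(\mathrm{Re}\,\tau_0)|\mathbf x|^2+O(|\mathbf x|^4).$$
The peak has width $h^{-1/2}$ and the colors have spacing $1/h$. So Poisson summation replaces the sum by $h^k$ times the integral, to all orders. Laplace's method gives (1.2), with
$$\upsilon_0=2\pi^2|\omega_0|^2(8\,\mathrm{Re}\,\tau_0)^{-k/2}.\tag{7.1}$$
∎

*Proof of Corollary 1.3.* The mirror image of $W(p,q)$ is $B(1,-p/q,\cdot)$, which falls under case B. By (5.2), its critical point equation is the stated equation for $y_0$. The solution is unique by the strict concavity of $\mathcal V$.

At $\theta(y)$ we have $k_0^2=e^{2\pi i\theta}/(4\rho\sin^2\pi\theta)$ and $\partial_\theta^2V=\pi i(\tau+i)^2$. For $\beta=\beta_{1/2h}=1+O(1/h)$ this gives
$$|I^\flat|\sim\frac{e^{h\mathrm{Re}\,\Phi}}{2\sqrt{h|\cos\pi y|}}.$$
Also $\partial_y^2\Phi=\pi(i-\sec\pi y)$, and the sine in Proposition 4.3 has modulus $|\sinh(\gamma/2)|$. Propositions 4.2 and 4.3 then give $|\omega_0|^2=2\Omega/\pi^2$. Now apply (7.1) with $\mathrm{Re}\,\tau_0=\mathrm{Re}\sec\pi y_0$. ∎

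**Example 7.1.** For the figure-eight knot $W(1,1)$ we find $\sec\pi y_0=\sqrt3-i$ and $\Omega=1/(2\sqrt3)$. Hence $\upsilon_0=2^{-1/2}3^{-3/4}$. This is the case studied in [WA].

## 8. Appendix

### 8.1. Volume estimate

**Lemma 8.1.** In case A, $\sup_{\Pi_{\mathbf 1}}2\pi\mathcal V>v_8$.

*Proof.* For fixed arguments of $\sigma$ and $\frac{1+\sigma}{1-\sigma}$, the angles of the two tetrahedra have one free parameter. Their total volume is concave in it and is critical at the geometric value. Thus
$$v(\alpha,\alpha')=2\pi\max_\delta\sum_\pm\Big[\mathcal L\big(\tfrac14\pm\tfrac{\alpha-\alpha'}2+\delta\big)+\mathcal L\big(\tfrac14\pm\tfrac{\alpha+\alpha'}2-\delta\big)\Big],$$
where all four arguments must be positive. So $v$ is symmetric, and even in each variable. For $j=1,2,4,5,8,10,13,17$, the values of $\pi\mathcal L(j/24)$ are, to within $0.001$,
$$0.306,\ \ 0.432,\ \ 0.507,\ \ 0.494,\ \ 0.338,\ \ 0.178,\ \ -0.090,\ \ -0.405.$$
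Taking $\delta=-\frac1{24},-\frac18,0$ respectively gives
$$v(\tfrac38,\tfrac18)>1.9,\qquad v(\tfrac5{12},\tfrac14)>1.3,\qquad v(\tfrac1{12},\tfrac14)>2.8.$$
Strict concavity gives $v(\alpha,\alpha)>(1-2\alpha)v_8$ for $0<\alpha<\frac12$.

Shrinking a pair $(b_j,c_j)$ towards 0 increases $\mathcal V$. So it suffices to find a point with $p_jb_j+2q_jc_j\ge1$ and $2\pi\mathcal V>v_8$. Below, $\pm$ is the sign of $p_j$.

- If both slopes are integers, then $|p_j|\ge3$. Take $(b_j,c_j)=(\pm\frac14,\frac18)$. The value is $2v(\frac38,\frac18)$ or $v(\frac38,\frac38)+v(\frac18,\frac18)$.
- If neither is an integer, take $(b_j,c_j)=(0,\frac14)$. The value is $2v(\frac14,\frac14)$.
- Otherwise take $(\pm\frac16,\frac14)$ for the integral slope and $(0,\frac14)$ for the other. The value is $v(\frac5{12},\frac14)+v(\frac1{12},\frac14)$.

Each of these exceeds $v_8$. ∎

### 8.2. The slope 2

In this subsection we are in case C. We write $s_2=p/q$, $b=\mathrm{Re}\,x_2$, $c=\mathrm{Re}\,y$, $d=-b-c$ and $X'=\mathrm{Im}\,y$.

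**The chart.** Differentiating (5.1) gives
$$\partial_y^2\Phi=-\pi\Big(\tau-\frac{3i}2+\frac3{4\tau-2i}\Big),$$
which has negative real part. So $y\mapsto(b,c)$ is a local diffeomorphism, and $b$ increases with $X'$.

Put $\lambda=-i\tau$, a point of the lower half-plane. Then $\sec^2\pi y=\lambda(1-\lambda)$. By (5.1), $\sec^2\pi x_2$ and $\sec^2\pi(x_2+y)$ are given by the same expression in $1-1/\lambda$ and $1/(1-\lambda)$. The function $\lambda(1-\lambda)$ maps the half-plane bijectively onto $\mathbb C\setminus(-\infty,\frac14]$. Hence $D$ is the double cover of the half-plane branched at $e^{-\pi i/3}$, and $|b|,|c|,|d|<\frac12$.

As $\lambda$ approaches $\mathbb R\setminus\{0,1\}$, the triple $(b,c,d)$ tends to a permutation of $(0,\frac12,-\frac12)$. As $\lambda\to0,1,\infty$, one of $x_2$, $y$, $x_2+y$ tends to $\pm\frac12$. So the map is proper, and is a diffeomorphism onto the hexagon
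$$\Pi=\{|b|,|c|,|d|<\tfrac12\}.$$

The maps $\lambda\mapsto1/(1-\lambda)$ and $\lambda\mapsto1-\bar\lambda$ lift to $D$ and permute $b,c,d$. By (4.1) they preserve $\mathcal V$. We have $\Phi\to0$ as $y\to\pm\frac12$, and by (4.1) $\mathcal V$ is constant along the six boundary arcs. So $\mathcal V\to0$ at $\partial\Pi$. Since $\mathrm{Re}\,\Phi=\mathcal V+2\pi X'b$, it follows that
$$\mathrm{Re}\,\Phi=\pi|X'|\ \text{ on the slits},\qquad \mathrm{Re}\,\Phi=\pi\max(0,-X')\ \text{ on }c=\tfrac12.\tag{8.1}$$
The line $pb+2qc=1$ meets $\Pi$ unless $s_2\in\{\infty,0,1,2\}$. This completes the proof of Lemma 5.1.

**The geometric structure.** We claim that $z^0$ lies in the diamond $|b|+|c|<\frac12$ when $s_2\ne-2$.

The function $\mathcal V$ is invariant under the reflection group of the hexagon. So $z^0$ lies in the same closed chamber as the vector $(b,c)=(2p-2q,4q-p)$ dual to the form $pb+2qc$. Indeed, otherwise a reflection would increase the form, and rescaling would then increase $\mathcal V$.

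For $1\le s_2\le4$ this gives $b,c\ge0$, so $|b|+|c|=|d|<\frac12$. For the other slopes, the ratio $(pb+2qc)/(|b|+|c|)$ takes the following values on the two walls of the chamber.

| Range | Values on the walls |
|---|---|
| $s_2>4$ | $p$ and $\frac23(p-q)$ |
| $0<s_2<1$ | $2q$ and $\frac13(4q-p)$ |
| $-2<s_2<0$ | $\frac13(4q-p)$ and $\frac12(2q-p)$ |
| $s_2<-2$ | $\frac12(2q-p)$ and $\frac23(q-p)$ |

Since $s_2\neq-1$, all these values exceed 2. This proves the claim.

Define $x_1$ by $\tan^2\pi x_1=-i/\tau$ with $0<b_1<\frac12$, and put $y_1=\frac12-x_1$. Then $(x_1,y)$ satisfies the equations of case A, with $\cos2\pi w_+\cos2\pi w_-=i/\tau\ne0$. At $y=0$ we have $b_1=\frac14$, so this point lies in the domain of case A.

It can leave that domain only where some $w\in\{w_+,w_-\}$ has $\mathrm{Re}\,w=\pm\frac14$ and $w\neq\pm\frac14$. There $|\mathrm{Re}\,w^*|=\frac14$ as well, and $b_1+c_1=\frac12$ then forces $|b|+|c|=\frac12$. So Lemma 5.2 realizes the whole diamond by positively oriented solutions. This proves Proposition 5.3 for $s_2\ne-2$.

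For $s_2=-2$, the point $z^0$ has $(b,c)=(-\frac14,\frac14)$, on the boundary of the diamond. There $\tau=1$ and $y=x_1$. The limiting solution has four tetrahedra of shape $i$ and four flat ones with shapes in $\mathbb R\setminus\{0,1\}$. It defines a representation of $\pi_1(M)$ of volume $v_8$. Now $M$ is the once-punctured torus bundle with monodromy $R^2L^2$, whose volume is $v_8$. By volume rigidity [Fr], the representation is the geometric one. The deformation space is smooth there [Th], so the identification of potentials extends to this point.

**The estimates.** For $\frac1{2h}\le c\le\frac12$, split $K=K_++K_-$ as in §6.1, and put
$$R(y)=\int_{1/2}^{1/2-iH}K_+\beta\,d\theta.$$
On this path the exponent is $\pi(Y+X')+U(y-iY)-U(y+iY)$, which is at most $\pi X'$ by (2.2). So $R\preceq e^{\pi hX'}$.

For $c=\frac12$, the function $u$ has the same description as in case B on the left, top, bottom and upper right parts of $\partial\Sigma$. In $I+R$, the path for $K_+$ ends at $\frac12-iH$ and the path for $K_-$ ends at $\frac12$. So the argument of §6.1 and (8.1) give $I+R\preceq e^{h\mathrm{Re}\,\Phi}$ there.

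For $c=0$, the function $\mathrm{Re}\,V$ is strictly concave horizontally and convex vertically. On the right side of the strip it equals $\pi Y_++\pi\max(|Y|,|X'|)$. Consider the horizontal segment through $\theta(y)$. For $y$ on a slit, $\theta(y)$ lies on the right side, and we take the root with $\mathrm{Im}\,\tau\le\frac12$. Concavity along this segment shows that $\mathrm{Re}\,\Phi\ge\pi|X'|$, strictly off the slits. Join the segment to the endpoints along the sides of $\Sigma$. This gives $I\preceq e^{h\mathrm{Re}\,\Phi}$ for $|c|\le\frac1{2h}$.

The maximum principle, applied as in §6.1, now yields $I+R\preceq e^{h\mathrm{Re}\,\Phi}$ for $\frac1{2h}\le c\le\frac12$.

On a given compact subset of $D$, choose $\delta>0$ so that $\pi|X'|<\mathrm{Re}\,\Phi$ for $|c|\le2\delta$. Let $\tilde I=I$ for $|c|\le\delta$, and $\tilde I=I+R(\pm y)$ for $\pm c>\delta$. The jumps of $\tilde I$ are exponentially smaller than $e^{h\mathrm{Re}\,\Phi}$. So Propositions 6.1 and 6.2 hold for $\tilde I$ on this compact set.

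It remains to check the proof of Proposition 4.3(b). Near the real segment, $I$ itself satisfies the required bounds, so the terms with large $|n|$ are estimated as before. On the other contours we replace $I$ by $\tilde I$, and move the resulting integrals of $R$ back to the real axis, where they are $\preceq1$. This leaves vertical segments on $c=\pm\delta$. Along each of them the exponent $\pi|X'|+\mathrm{Re}\,G_n$ is linear. It vanishes at the real end, and at the other end it is less than $\mathrm{Re}(\Phi+G_n)\le\mathrm{Re}\,\zeta$. These segments are therefore negligible, and Theorem 6.3 holds in case C.

## References

- [BBL] A. Beliakova, C. Blanchet, T. Lê, *Unified quantum invariants and their refinements for homology 3-spheres with 2-torsion*, Fund. Math. 201 (2008).
- [BDKY] G. Belletti, R. Detcherry, E. Kalfagianni, T. Yang, *Growth of quantum 6j-symbols and applications to the volume conjecture*, J. Differential Geom. 120 (2022).
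- [Ch] Y.-E. Choi, *Positively oriented ideal triangulations on hyperbolic three-manifolds*, Topology 43 (2004).
- [CY] Q. Chen, T. Yang, *Volume conjectures for the Reshetikhin–Turaev and the Turaev–Viro invariants*, Quantum Topol. 9 (2018).
- [CZ] Q. Chen, S. Zhu, *On the asymptotic expansion of quantum invariants related to surgeries of Whitehead link I*, arXiv:2412.10868.
- [CZ2] Q. Chen, S. Zhu, *On the asymptotic expansions of various quantum invariants I, III*, arXiv:2307.12963, arXiv:2410.14661.
- [DKY] R. Detcherry, E. Kalfagianni, T. Yang, *Turaev–Viro invariants, colored Jones polynomials and volume*, Quantum Topol. 9 (2018).
- [Fr] S. Francaviglia, *Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds*, Int. Math. Res. Not. (2004).
- [GMWY] H. Ge, Y. Meng, C. Wang, Y. Yang, *On the volume conjecture for hyperbolic Dehn-filled 3-manifolds along the twist knots*, preprint.
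- [Ha] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008).
- [HLM] H. Hilden, M. Lozano, J. Montesinos, *On the Borromean orbifolds: geometry and arithmetic*, Topology '90, de Gruyter, 1992.
- [Je] L. Jeffrey, *Chern–Simons–Witten invariants of lens spaces and torus bundles, and the semiclassical approximation*, Comm. Math. Phys. 147 (1992).
- [Me] A. Mednykh, *On hyperbolic and spherical volumes for knot and link cone-manifolds*, London Math. Soc. Lecture Note Ser. 299 (2003).
- [MWYY] Y. Meng, B. Wu, T. Yang, Y. Yang, *On the volume conjectures for Dehn-filled 3-manifolds along fundamental shadow link complements with big volume*, arXiv:2611.08517.
- [NR] W. Neumann, A. Reid, *Arithmetic of hyperbolic manifolds*, Topology '90, de Gruyter, 1992.
- [NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).
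- [Oh] T. Ohtsuki, *On the asymptotic expansion of the quantum SU(2) invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic 3-manifolds obtained by integral surgery along the figure-eight knot*, Algebr. Geom. Topol. 18 (2018).
- [Pu] J. Purcell, *An introduction to fully augmented links*, Contemp. Math. 541 (2011).
- [Sh] C. Shen, *The Chen–Yang volume conjecture for long integral fillings of fundamental shadow links*, arXiv:2609.11839.
- [Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes.
- [WA] K. H. Wong, T. K.-K. Au, *Asymptotic behavior of the colored Jones polynomials and Turaev–Viro invariants of the figure eight knot*, Algebr. Geom. Topol. 22 (2022).
- [Wo] K. H. Wong, *Asymptotics of some quantum invariants of the Whitehead chains*, arXiv:1912.10638.
- [WY1] K. H. Wong, T. Yang, *On the volume conjecture for hyperbolic Dehn-filled 3-manifolds along the figure-eight knot*, Quantum Topol. 16 (2025).
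- [WY2] K. H. Wong, T. Yang, *Relative Reshetikhin–Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I*, Comm. Math. Phys. 400 (2023).
- [Yo] T. Yoshida, *The η-invariant of hyperbolic 3-manifolds*, Invent. Math. 81 (1985).
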